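\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Prescribed Critical Points on Positively Curved Spheres]{Prescribing the Critical Points of First Nonzero Eigenfunctions on Positively Curved Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge2$ we construct a positively curved metric on $\Sp^n$ whose $C^\infty$-small perturbations realize all positive numbers, finite or infinite, of non-degenerate local maxima and minima of the first nonzero Laplace eigenfunction. On $\Sp^2$ we determine which Morse functions with distinct critical values occur, up to equivalence: positive curvature imposes no restriction. The pinching of the examples tends to $1$ as $n\to\infty$, whereas in each fixed dimension sufficiently strong pinching forces exactly two critical points.
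\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

On a closed connected Riemannian manifold, let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$. By a \emph{first eigenfunction} we mean an eigenfunction for $\lambda_1$.

When the curvature is unrestricted, critical sets of eigenfunctions are very flexible. Enciso and Peralta-Salas \cite{EP} found metrics whose first eigenfunction has arbitrarily many non-degenerate critical points. Buhovsky, Logunov and Sodin \cite{BLS} produced eigenfunctions on the torus with infinitely many isolated critical points, and B\'erard, Charron and Helffer \cite{BCH} gave related examples on the torus and the sphere. At high energy, Jakobson and Nadirashvili \cite{JN} showed that the number of critical points can stay bounded on a torus, while Gu and Yau \cite{GY} show that it tends to infinity on all other closed orientable surfaces.

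Grossi and Provenzano \cite[Open Question~3.19]{GP} asked whether a first eigenfunction on a positively curved two-sphere must have just two critical points. Zhang \cite{Zhang} answered in the negative: for each finite $m$ he constructed a convex surface whose first eigenfunction has at least $m$ non-degenerate local maxima. This is the closest earlier result. His surfaces approximate doubles of the polygons of Miyamoto \cite{Miyamoto}. The method gives a lower bound for the number of maxima, but no exact count, no information on the minima, and no bound on the curvature pinching.

Our first theorem solves the counting problem over its whole range.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a smooth metric $g_n$ of positive sectional curvature on $\Sp^n$ with the following property. For all $m_+,m_-\in\{1,2,\dots,\infty\}$, every $C^\infty$ neighborhood of $g_n$ contains a metric for which $\lambda_1$ is simple and the first eigenfunction, with a suitable sign, has exactly $m_+$ non-degenerate local maxima and exactly $m_-$ non-degenerate local minima. If $m_+$ and $m_-$ are finite, the eigenfunction is Morse.

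For $n=2$ these metrics are induced on smooth strictly convex surfaces in $\R^3$, and in the finite case the remaining critical points are exactly $m_++m_--2$ saddles.
\end{theorem}

In particular, a single smooth convex surface can have infinitely many non-degenerate maxima and infinitely many non-degenerate minima.

On the two-sphere we can prescribe much more than the numbers. Two functions $F,u$ are \emph{equivalent} if $F=\ell\circ u\circ\Phi$ for orientation-preserving diffeomorphisms $\ell$ of $\R$ and $\Phi$ of $\Sp^2$.

\begin{theorem}\label{thm:types}
Let $F$ be a Morse function on $\Sp^2$ with distinct critical values. The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ is equivalent to a first eigenfunction of some smooth metric.
\item[(ii)] $F$ has a connected regular level which lies below all local maxima and above all local minima.
\item[(iii)] $F$ is equivalent to the first eigenfunction of a positively curved metric with simple $\lambda_1$, which can be taken arbitrarily $C^\infty$-close to $g_2$.
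\end{enumerate}
Furthermore, every compact subset of a smooth embedded arc in $\Sp^2$ with at least two isolated points is the entire critical set of the first eigenfunction of a positively curved metric.
\end{theorem}

One may hope to repair the statement proposed in \cite{GP} by a pinching hypothesis. This works in each dimension, but no single constant works in all dimensions.

\begin{theorem}\label{thm:pinch}
\textup{(a)} The metrics in Theorem~\ref{thm:main} can be chosen so that $\min\sec_{g_n}/\max\sec_{g_n}\to1$ as $n\to\infty$.

\textup{(b)} For each $n\ge2$ there is $\delta_n<1$ such that, for every metric on $\Sp^n$ with $\delta_n\le\sec\le1$, every first eigenfunction has exactly two critical points, both non-degenerate.
\end{theorem}

Part (b) is a routine compactness statement, included to show that (a) needs $n\to\infty$. We do not determine the best $\delta_n$ in a fixed dimension.

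\subsection{Strategy for the construction}

We build $g_n$ so that its first eigenfunction has a continuum of critical points in each nodal domain. We then perturb the \emph{function} and solve for the metric. Breaking up a curve of critical points is the mechanism of \cite{BLS,BCH}, and reading off a conformal factor from a prescribed function is used in \cite{BCH}. The difficulty is to create the continua at the first eigenvalue and in positive curvature.

For $n=2$ we pass, as Zhang does, through a singular sphere. We start from the double of a square, where $\lambda_1$ has multiplicity two, and move some curvature from one corner to the opposite one. The eigenvalue splits at second order. The sign of the splitting makes the other two corners, which keep the cone angle $\pi$, non-extremal points lying in different nodal domains. This sign is suggested by the ordering of the Neumann modes of right kites; see Siudeja \cite[Theorem~1.1]{Siudeja}. We then sharpen these two cone points slowly, over many scales, until the cone cancels the gradient along a segment.

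For $n\ge3$ a doubly warped product suffices. For Theorem~\ref{thm:pinch}(a) we use warped products with a fiber of large dimension, on which the eigenvalue equation approaches a transport equation. High dimension is used in a similar spirit by de Dios Pont \cite{dDP} for the hot spots problem.

\subsection{Paper Organization}

Section~\ref{sec:tools} collects the perturbation tools. Section~\ref{sec:square} treats the perturbed double of the square, and Section~\ref{sec:tips} replaces its cone points by critical segments. Sections~\ref{sec:high} and~\ref{sec:pinched} contain the higher-dimensional constructions. The theorems are proved in Section~\ref{sec:proofs}.

\section{The perturbation tools}\label{sec:tools}

A function is \emph{flat} along a set if it vanishes there together with all its derivatives.

\begin{lemma}[Recovering the metric]\label{lem:metric}
Let $(M^n,g)$ be closed, let $\lambda>0$, and let $v$ and $\theta>0$ be smooth functions with $-\Delta_gv=\lambda\theta v$. If $n\ge3$, assume that there are a neighborhood $U$ of $\Crit(v)$, a submanifold $Y$ and $c>0$ such that, in $U$,
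\[
|dv|\ge c\dist(\cdot,Y),\qquad \theta-1\text{ is flat along }Y.
\]
Then
\begin{equation}\label{eq:metric}
g'=\theta^{\frac1{n-1}}g+\bigl(\theta-\theta^{\frac1{n-1}}\bigr)\frac{dv\otimes dv}{|dv|^2}
\end{equation}
defines a smooth metric, with $d\mathrm{vol}_{g'}=\theta\,d\mathrm{vol}_g$ and $-\Delta_{g'}v=\lambda v$. If $U,Y,c$ are fixed, $\theta\to1$ in $C^\infty$, and $v$ converges in $C^\infty$ to a function whose critical set lies in $U$, then $g'\to g$ in $C^\infty$.
\end{lemma}

\begin{proof}
For $n=2$ we have $g'=\theta g$ and the claims are immediate. Let $n\ge3$. Near the critical set, derivatives of order $k$ of $|dv|^{-2}$ are $O(\dist(\cdot,Y)^{-2k-2})$. By Taylor's theorem, every derivative of $\theta-\theta^{1/(n-1)}$ is $O(\dist(\cdot,Y)^l)$ for every $l$, with constants tending to zero as $\theta\to1$. This gives smoothness and convergence. Relative to $g$, the metric $g'$ has the eigenvalue $\theta$ on $\nabla v$ and $\theta^{1/(n-1)}$ on its orthogonal complement. So the volume form is multiplied by $\theta$ and the gradient of $v$ by $\theta^{-1}$. Hence $\Delta_{g'}v=\theta^{-1}\Delta_gv$.
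\end{proof}

If $\lambda=\lambda_1(g)$ is simple and $g'$ is close to $g$, then $\lambda=\lambda_1(g')$ is simple too, by continuity of the spectrum.

\begin{lemma}[Borel's lemma with convergence]\label{lem:borel}
Let $c_{j,N}$ be smooth functions on a manifold $Y$, supported in a fixed compact set, and let $0<r_0<1$. There are smooth functions $w_N$ on $Y\times\R$, even in $r$ and supported over that compact set in $|r|\le r_0$, with Taylor series $\sum_{j\ge0}c_{j,N}r^{2j}$ at $r=0$. If $c_{j,N}\to0$ in $C^\infty$ for each $j$ as $N\to\infty$, then one can arrange that $w_N\to0$ in $C^\infty$.
\end{lemma}

\begin{proof}
Take an even cutoff $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
\[
w_N=\sum_jc_{j,N}\,r^{2j}\chi(R_{j,N}r),\qquad R_{j,N}=r_0^{-1}+C_j\|c_{j,N}\|_{C^j}.
\]
For suitable constants $C_j$, the term of index $j\ge1$ has $C^j$ norm at most $2^{-j}$. Under the last hypothesis each individual term also tends to zero in $C^\infty$.
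\end{proof}

We shall also use the following standard fact on a closed surface. If a.e.\ positive densities $\rho_j$ converge in $L^p$, $p>1$, to an a.e.\ positive density, then the eigenvalues of $-\Delta u=\lambda\rho_ju$ converge, and normalized eigenfunctions subconverge in $W^{2,p}$. It follows from the min--max principle, the compact embeddings $H^1\subset L^q$ for $q<\infty$, and elliptic estimates.

\section{The doubled square and its first positive spectrum}\label{sec:square}

Let $\T=\R^2/(2\pi\Z)^2$, with coordinate $\zeta=x_1+ix_2$. The quotient $\Sigma=\T/\{\pm1\}$ is a Riemann sphere with four branch points
\[
p_+=(0,0),\qquad p_-=(\pi,\pi),\qquad q_+=(0,\pi),\qquad q_-=(\pi,0).
\]
Near a branch point $\zeta_0$ we use the holomorphic coordinate $z=x+iy=(\zeta-\zeta_0)^2$ on $\Sigma$, and we write $r=|z|$. Functions on $\Sigma$ are even functions on $\T$. The spectrum of a metric $\rho|d\zeta|^2$ on $\Sigma$ is that of $-\Delta u=\lambda\rho u$ on even functions.

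\begin{proposition}\label{prop:orbifold}
There is a conformal metric on $\Sigma$ which is smooth and positively curved on $\Sigma\setminus\{q_\pm\}$, lifts to a smooth positively curved metric near $q_\pm\in\T$, and has simple $\lambda_1$. Its first eigenfunction $u$ has exactly two critical points in $\Sigma\setminus\{q_\pm\}$, a non-degenerate maximum $P_+$ and a non-degenerate minimum $P_-$. Moreover $\pm u(q_\pm)>0$, and the lift of $u$ to $\T$ has non-degenerate saddles at $q_\pm$.
\end{proposition}

\begin{proof}
\emph{Step 1: the metric.} Let $G=\sum_{k\in\Z^2\setminus0}|k|^{-2}e^{i(k_1x_1+k_2x_2)}$ and $G_\pm=G(\cdot-p_\pm)$. Then $\Delta G=1$ away from $0$, and $G+2\pi\log|\zeta|$ is smooth near $0$. For small $\tau>0$ put
\[
w_1=G_+-G_-,\qquad w_2=\tfrac14\cos2x_1-G_+-G_-,\qquad w=\tau w_1+\tau^2w_2.
\]
Away from $p_\pm$ we have $\Delta w=-\tau^2(2+\cos2x_1)\le-\tau^2$, so $e^w|d\zeta|^2$ is positively curved there. Near $p_\pm$,
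\[
e^w|d\zeta|^2=\tfrac14e^\Lambda|dz|^2,\qquad \Lambda=(\gamma-1)\log r+\omega,\qquad\gamma=\pi(\tau^2\mp\tau).
\]
Here $\omega$ is a smooth even function of $\zeta-p_\pm$ of size $O(\tau)$, so its Lipschitz norm in $z$ is $O(\tau)$. The function $\Lambda$ is superharmonic, strictly so for $z\ne0$.

Let $\eta_d$ be a radial mollifier supported in $r\le d$, where $d=\tau^6$. Near $p_\pm$ replace $\Lambda$ by $\chi(\Lambda*\eta_d)+(1-\chi)\Lambda$, with a fixed cutoff $\chi$ equal to $1$ near $z=0$. The function $\Lambda*\eta_d$ is smooth and strictly superharmonic. On the support of $d\chi$ the change is $O(d)=o(\tau^2)$ in $C^2$. Thus the new metric $\rho|d\zeta|^2$ has the required smoothness and curvature.

We have $(\log r)*\eta_d\ge\log r$, with equality for $r\ge d$. Hence $\rho e^{-w}$ is bounded, and it equals $1+O(d)$ outside the discs $|\zeta-p_\pm|^2\le d$. Since $d^\gamma\to1$, this gives $\|\rho-e^w\|_{L^2(\T)}=O(d^{1/2})$. Therefore
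\begin{equation}\label{eq:rho}
\rho=1+\tau w_1+\tau^2\bigl(w_2+\tfrac12w_1^2\bigr)+O(\tau^3)\quad\text{in }L^2(\T).
\end{equation}
Also $\rho\to1$ smoothly away from $p_\pm$.

\emph{Step 2: the splitting.} Give $\T$ total measure one. For $\rho=1$ the first positive even eigenvalue is $1$, and its eigenspace $E$ has the orthonormal basis $f_i=\sqrt2\cos x_i$, $i=1,2$. Let $\Pi$ be the projection onto $E$, and let $\mathcal R$ be the inverse of $-\Delta-1$ on the even functions orthogonal to $E$. The Fourier coefficient $\widehat w_1(k)$ is $2|k|^{-2}$ if $k_1+k_2$ is odd, and zero otherwise. In particular $w_1E\perp E$.

Exactly two eigenvalues tend to $1$ as $\tau\to0$. Let $\lambda$ be one of them, $u$ a normalized eigenfunction, and $f=\Pi u$. Then $u-f\to0$ in $H^2$, and
\[
(-\Delta-1)u=(\lambda-1)\rho u+(\rho-1)u.
\]
Projection onto $E$ gives $(1-\lambda)(f+o(1))=\Pi((\rho-1)u)$, so $\lambda-1=O(\tau)$. Projection onto $E^\perp$ then gives $u=f+\tau\mathcal R(w_1f)+o(\tau)$ in $H^2$. Substituting this and \eqref{eq:rho} in the first projection, we get
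\[
\frac{1-\lambda}{\tau^2}\,(f+o(1))=Bf+o(1),\qquad B=\Pi\bigl(w_2+\tfrac12w_1^2+w_1\mathcal Rw_1\bigr)\Pi.
\]
Only the term $\frac14\cos2x_1$ breaks the symmetry $x_1\leftrightarrow x_2$, so $B_{11}-B_{22}=\frac18$. We have $\langle w_2f_1,f_2\rangle=-2$. Parseval's identity and the reflections in the coordinate axes therefore give
\[
B_{12}=-2+4\sum_{j_1+j_2\text{ even}}\frac{|j|^2+1}{(|j|^2-1)\,|j-e_1|^2\,|j-e_2|^2}.
\]
The term $j=0$ equals $-1$, the term $j=(1,1)$ equals $3$, and all other terms are positive. So $B_{12}>6$.

It follows that $B$ has distinct eigenvalues, and that the larger one has an eigenvector $(1,\alpha)$ with $0<\alpha<1$. The two eigenfunctions have orthogonal limits, so both eigenvalues of $B$ occur. Hence $\lambda_1$ is simple for small $\tau$, and a suitably scaled first eigenfunction satisfies
\[
u_\tau\to u_*=\cos x_1+\alpha\cos x_2
\]
in $H^2(\T)$, and smoothly away from $p_\pm$.

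The critical points of $u_*$ on $\T$ are $p_\pm$ and $q_\pm$. The latter are non-degenerate saddles with values $\pm(1-\alpha)$. Since $u_\tau$ is even, $q_\pm$ are critical for $u_\tau$ too. They are non-degenerate saddles, and all other critical points of $u_\tau$ tend to $p_\pm$.

\emph{Step 3: the critical points near $p_\pm$.} We treat $p_+$; at $p_-$ the same argument applies to $-u_\tau$. In the coordinate $z$,
\[
u_*=1+\alpha-Ar-cx+O(r^2),\qquad A=\tfrac{1+\alpha}4>c=\tfrac{1-\alpha}4.
\]
Near $z=0$ the equation reads $-\Delta_zu_\tau=F_\tau e_\tau$, where
\[
e_\tau=\exp\bigl((\gamma-1)(\log r)*\eta_d\bigr)\le r^{\gamma-1},\qquad F_\tau=\tfrac14\lambda_1u_\tau e^{\omega*\eta_d}.
\]
We have $F_\tau(0)\to A$. Since $H^2(\T)\subset C^{2/3}$, also $|F_\tau-F_\tau(0)|\le Cr^{1/3}$.

The radial function $s(r)=r\exp(-(\log r)*\eta_1)$ is nondecreasing, with $s(0)=0$, $s'(0)>0$, and $s=1$ for $r\ge1$. Define $h$ by $h(0)=0$ and $h'(r)=r^{-1}\int_0^rs$. Then $h''>0$, and $h'$ increases from $0$ to $1$. Let $h_\tau$ be the smooth radial solution of $\Delta h_\tau=e_\tau$ with $h_\tau(0)=0$. Because $d^\gamma\to1$,
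\[
h_\tau'(r)=(1+o(1))\,h'(r/d)\quad\text{uniformly}.
\]
The function $(F_\tau-F_\tau(0))e_\tau$ is dominated by $Cr^{-3/4}$ and converges pointwise, hence in $L^{5/2}$. Elliptic estimates give
\[
u_\tau+F_\tau(0)h_\tau\to u_*+Ar\quad\text{in }C^1\text{ near }z=0.
\]
At critical points $z_\tau\to0$ of $u_\tau$ we thus have $Ah'(|z_\tau|/d)\to c<A$. So $z_\tau/d$ is bounded.

The same convergence shows that $(u_\tau(d\cdot z)-u_\tau(0))/d\to-cx-Ah(r)$ in $C^1_{\rm loc}$. The Laplacians of these rescaled functions converge in $C^{0,1}_{\rm loc}$, so the convergence holds in $C^2_{\rm loc}$. The limit has negative definite Hessian and exactly one critical point. Hence $u_\tau$ has exactly one critical point near $p_+$ in $\Sigma$, a non-degenerate maximum. Fixing a small $\tau$ completes the proof.
\end{proof}

\section{From cone points to critical segments}\label{sec:tips}

\begin{proposition}\label{prop:segments}
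There is a smooth positively curved metric $g_2$ on $\Sp^2$ with simple $\lambda_1$ whose first eigenfunction $u$ has the critical set
\[
\{P_+\}\sqcup\{P_-\}\sqcup I_+\sqcup I_-.
\]
Here $P_+$ is a non-degenerate maximum and $P_-$ is a non-degenerate minimum. In suitable coordinates $(x,y)$, the set $I_\pm$ is a nontrivial segment of the axis $y=0$. Near it, the function $\pm u$ is positive and even in $y$, and it satisfies $\pm u_{yy}<0$ and $\pm u_x(x,0)>0$ for $x\notin I_\pm$.
\end{proposition}

\begin{proof}
Scale the metric of Proposition~\ref{prop:orbifold} so that $\lambda_1=1$. We modify $u$ near $q_+$, and $-u$ near $q_-$ in the same way. In this proof $\Delta$ and $\nabla$ are Euclidean in the coordinate $z$.

A function $v>0$ with $\Delta v<0$ solves the eigenvalue equation, with eigenvalue $1$, for the metric $(-\Delta v/v)|dz|^2$. Put
\[
D=r^2\Delta,\qquad S_v=-r\Delta v,\qquad \KK(v)=-D\log S_v+D\log v.
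\]
For $r>0$, this metric is positively curved exactly where $\KK(v)>0$. Note that $D$ is the flat Laplacian in the coordinates $(\log r,\arg z)$. We write $O_\infty(\cdot)$ for bounds that hold for all derivatives in these coordinates.

The lift of $u$ is smooth and even, with negative Laplacian and a non-degenerate saddle at $q_+$. After rotating $z$, we therefore have
\[
u=u_0+cx-Ar+R,\qquad u_0>0,\qquad 0<A<c,\qquad R=O_\infty(r^2).
\]
Thus $S_u=A+O_\infty(r)$. Positivity of the curvature up to $q_+$ gives $\KK(u)\ge k_0r$ for some $k_0>0$. Fix a small $r_*$, such that in particular $|\nabla R|\le(c-A)/4$ for $r\le2r_*$. For small $\beta>0$ put
\[
\ell=\log\frac1r,\qquad r_0=\exp\Bigl(-2-\frac{c-A}\beta\Bigr),\qquad r_1=\sqrt{r_0}.
\]

\emph{Step 1: the region $r\ge r_1$.} Let $v_1=u-\beta\chi(r)r\ell$, where $\chi=1$ for $r\le r_*$ and $\chi=0$ for $r\ge2r_*$. On $r\ge r_*$ we have $v_1\to u$ smoothly as $\beta\to0$, so the curvature stays positive there.

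On $r_1\le r\le r_*$ we have $\beta\ell\le(c-A)/2+\beta$. So $S_{v_1}=S_u+\beta(\ell-2)$ lies between two positive constants. Using $D\ell=0$ and $S_u=A+O_\infty(r)$, we find
\[
\KK(v_1)=\KK(u)+\frac{\beta^2}{S_{v_1}^2}+O(\beta\ell r).
\]
The error is at most $\beta^2/(2S_{v_1}^2)+C\ell^2r^2$, with $C$ independent of $\beta$ and $r_*$. If $r_*$ was chosen so small that $C\ell^2r\le k_0$ for $r\le r_*$, then
\begin{equation}\label{eq:slack}
\KK(v_1)\ge\frac{\beta^2}{2S_{v_1}^2}\qquad(r_1\le r\le r_*).
\end{equation}
The bounds on $\nabla R$ and $\beta\ell$ also give
\begin{equation}\label{eq:slope}
\partial_xv_1\ge\frac{c-A}4-o(1)\qquad(r_1\le r\le2r_*).
\end{equation}

\emph{Step 2: the region $0<r\le2r_1$.} Fix a smooth convex function $\psi$ on $\R$ which vanishes exactly on $(-\infty,-1]$ and satisfies $\psi(t)=t$ for $t\ge1$. Put
\[
S(r)=c-\beta\psi\bigl(\log(r/r_0)\bigr),\qquad h'(r)=\frac1r\int_0^rS,
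\]
so that $\Delta h=S/r$. Then $h'=c$ for $r\le r_0/e$, and $A\le h'<c$ for $r_0/e<r\le2r_1$. For $r\ge er_0$ we have $S=A+\beta(\ell-2)$. With a suitable additive constant it follows that, for such $r$,
\[
h=Ar+\beta r\ell+a\log(r/r_1),\qquad a=\int_0^{er_0}\bigl(S-A-\beta(\ell-2)\bigr)dr=O(r_0).
\]
Define
\[
v_2=u_0+cx-h(r)+ky^2,\qquad k=2c^2/u_0.
\]
On $r_1\le r\le2r_1$ we have $v_2-v_1=O_\infty(r_1^2)$, since $r_0=r_1^2$. Interpolate from $v_2$ to $v_1$ on this annulus by a fixed cutoff in $r/r_1$. This changes $\KK(v_1)$ and $\nabla v_1$ by $O(r_1)=o(\beta^2)$. By \eqref{eq:slack} and \eqref{eq:slope}, the curvature stays positive and no critical point appears.

On $0<r\le r_1$ we have $0<S_{v_2}=S-2kr\le c$ and $DS_{v_2}\le-2kr$. Hence
\[
-D\log S_{v_2}\ge\frac{2kr}c=\frac{4cr}{u_0}.
\]
In this disc $v_2=u_0+o(1)$ and $\nabla v_2$ is bounded, so
\[
D\log v_2=-\frac{rS_{v_2}}{v_2}-\frac{r^2|\nabla v_2|^2}{v_2^2}\ge-\frac{2cr}{u_0}.
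\]
Thus $\KK(v_2)>0$.

\emph{Step 3: the apex.} Put $r_2=r_0/(2e)$. For $r\le2r_2$ we have $v_2=\text{const}+c(x-r)+ky^2$. Let $0<d\ll r_2$ and $b=\sqrt{r^2+d^2}$. Take a cutoff $0\le\chi_1\le1$ which equals $1$ on $[0,r_2/2]$ and is positive exactly on $[0,r_2)$. In the formula for $v_2$, replace $r$ by the smooth radial function $H$ given by
\[
H'=\chi_1\frac r{b+d}+1-\chi_1,\qquad H(r_2)=r_2.
\]
Call the resulting global function $v$.

For fixed $\beta$ and $d\to0$, we have $H\to r$ smoothly on $r\ge r_2/2$, so the curvature remains positive there. On $r\le r_2/2$ we have $\Delta H=1/b$, and so
\[
-\Delta v=\frac cb\Bigl(1-\frac{2kb}c\Bigr)>0.
\]
Since $\Delta\log b\ge0$ and $\Delta b\ge1/b$, we obtain $-\Delta\log(-\Delta v)\ge4c/(u_0b)$. As in Step 2, $\Delta\log v\ge-2c/(u_0b)$. The new metric is therefore smooth and positively curved, also at $z=0$.

\emph{Step 4: critical points and spectrum.} For $r\le r_1$ we have $v=u_0+cx-\widetilde h(r)+ky^2$, where $0\le\widetilde h'\le c$, and $\widetilde h'=c$ exactly on $[r_2,2r_2]$. For small $\beta$ and $d$, also $\widetilde h'/r>2k$. Now
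\[
v_y=y\bigl(2k-\widetilde h'/r\bigr),\qquad v_x(x,0)=c-\operatorname{sgn}(x)\,\widetilde h'(|x|).
\]
So the critical set near $q_+$ is $I_+=[r_2,2r_2]\times\{0\}$, and it has the stated properties.

The density $-\Delta v/v$ is at most $C/r$, uniformly in $\beta$ and $d$. It converges pointwise to the original density as $\beta\to0$, hence in $L^{3/2}$. By continuity of the spectrum, the eigenvalue $1$ is still the first positive one, and it is simple.
\end{proof}

\section{Critical sets on axes in higher dimensions}\label{sec:high}

Call a metric \emph{axial} if $\lambda_1$ is simple and the first eigenfunction $u$ has the following structure. Its critical set is a union of two compact sets $C_\pm$ with $\pm u>0$ on $C_\pm$. Near $C_\pm$, a group $O(k_\pm)$ acts by isometries preserving $u$. Its fixed set is a submanifold $Y_\pm\supset C_\pm$ of codimension $k_\pm$, and it acts in the standard way on the normal spaces. Finally, along $C_\pm$ the Hessian of $\pm u$ is negative definite on the normal spaces.

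\begin{lemma}[Perturbation along the axes]\label{lem:axis}
Let $g$ be axial, and let $f$ be a smooth function on $Y=Y_+\cup Y_-$ supported close to $C_+\cup C_-$. There are metrics $g_\eps\to g$ in $C^\infty$, with simple $\lambda_1$, whose first eigenfunctions $v_\eps$ have the following property for small $\eps>0$. The critical points of $v_\eps$ are exactly those of $u|_Y+\eps f$ near $C_\pm$. At such a point, $\Hess v_\eps$ is the direct sum of $\Hess(u|_Y+\eps f)$ and a normal block, which is negative definite near $C_+$ and positive definite near $C_-$.
\end{lemma}

\begin{proof}
Let $r$ be the distance to $Y$, and write $k=k_\pm$. Invariant functions near $Y$ are even smooth functions on $Y\times\R$. For $j\ge1$ and $c\in C^\infty(Y)$,
\[
\Delta(cr^{2j})=2j(2j+k-2)\,c\,r^{2j-2}+O(r^{2j}).
\]
Starting from $c_0=f$, we can thus solve $(\Delta+\lambda_1)\sum c_jr^{2j}=0$ as a formal series. Lemma~\ref{lem:borel} gives an invariant function $w$, supported near $C_+\cup C_-$, such that $w|_Y=f$ and $(\Delta+\lambda_1)w$ is flat along $Y$.

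Put $v_\eps=u+\eps w$. On a fixed neighborhood of $C_\pm$ we have $\mp\partial_rv_\eps\ge c'r$ with $c'>0$, and $v_\eps$ has no critical points outside these neighborhoods. Together with invariance, this proves the claims about critical points. Now apply Lemma~\ref{lem:metric} with $\theta=1-\eps(\Delta w+\lambda_1w)/(\lambda_1v_\eps)$.
\end{proof}

\begin{proposition}\label{prop:warped}
For each $n\ge3$ there is a positively curved axial metric on $\Sp^n$ with $C_+=Y_+=\Sp^1$ and $C_-=Y_-=\Sp^{n-2}$.
\end{proposition}

\begin{proof}
For small $\delta>0$ and $0\le r\le\pi/2$, put $\varphi(r)=\delta\arctan(\delta^{-1}\sin r)$ and $b(r)=\varphi(\pi/2-r)$. Then
\[
g=dr^2+b^2dt^2+\varphi^2g_{\Sp^{n-2}}
\]
is a smooth metric on $\Sp^n$. Its sectional curvatures are convex combinations of
\[
-\frac{\varphi''}\varphi,\qquad-\frac{b''}b,\qquad-\frac{b'\varphi'}{b\varphi},\qquad\frac{1-\varphi'^2}{\varphi^2}.
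\]
These are positive up to the endpoints, because $\varphi''<0$ on $(0,\pi/2]$ and $\varphi'''(0)<0$.

Functions with mean zero on each orbit $\Sp^1\times\Sp^{n-2}$ have Rayleigh quotient at least $4/(\pi\delta)^2$. For functions of $r$, the relevant weight is $W=b\varphi^{n-2}$, and $W/(\pi\delta/2)^{n-1}\to1$ boundedly on $(0,\pi/2)$. Testing with $1$ and $\cos2r$ shows that the first positive radial eigenvalue stays bounded as $\delta\to0$.

For small $\delta$, therefore, $\lambda_1$ is a simple Sturm--Liouville eigenvalue, and its eigenfunction $U(r)$ changes sign once. Take $U(0)>0>U(\pi/2)$. The equation $(WU')'=-\lambda_1WU$ gives $U'<0$ on $(0,\pi/2)$, as well as $U''(0)<0<U''(\pi/2)$. The groups are $O(n-1)$ at $r=0$ and $O(2)$ at $r=\pi/2$.
\end{proof}

\section{Almost constant curvature in large dimensions}\label{sec:pinched}

\begin{proposition}\label{prop:pinched}
For every $\eps>0$ and all sufficiently large $n$, there is an axial metric on $\Sp^n$ with $|\sec-1|<\eps$ for which $Y_\pm$ are curves and $C_\pm$ are nontrivial closed arcs. Along $Y_\pm$, the derivative of $\pm u$ is positive just before $C_\pm$ and negative just after it.
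\end{proposition}

\begin{proof}
Write $n=N+2$. We use warped products $\gamma+\varphi^2g_{\Sp^N}$ over the hemisphere $x_3\ge0$ of $\Sp^2\subset\R^3$. Here $\gamma$ is a smooth metric on $\Sp^2$ invariant under $x_3\mapsto-x_3$, the function $\varphi$ is odd, and $|d\varphi|=1$ on the equator. The sectional curvatures are convex combinations of
\begin{equation}\label{eq:curv}
K_\gamma,\qquad\text{the eigenvalues of }-\frac{\Hess\varphi}\varphi,\qquad\frac{1-|d\varphi|^2}{\varphi^2}.
\end{equation}
These quantities do not involve $N$. They extend smoothly across the equator and depend continuously on $(\gamma,\varphi)$ in $C^\infty$. The round $\gamma$ with $\varphi=x_3$ gives the round $\Sp^n$. We keep $\varphi=x_3$ until the final correction.

For functions on the base,
\begin{equation}\label{eq:drift}
\Delta v=\Delta_\gamma v+N\varphi^{-1}\langle d\varphi,dv\rangle.
\end{equation}
We first solve the limiting transport equation
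\begin{equation}\label{eq:transport}
\langle d\varphi,du\rangle=-\mu\varphi u.
\end{equation}

\emph{Step 1: a spectral gap.} Write $x_1=\cos s$. Let $a=a(s)$ be symmetric about $\pi/2$, with $1\le a\le a_0$, $a=a_0>1$ near $x_1=0$, and $a=1$ for $|x_1|\ge1/3$. Let $\gamma_0$ be the round metric plus $(a^2-1)ds^2$. We choose $a$ so close to $1$ that $a_0^2<2$ and the quantities \eqref{eq:curv} are within $\eps/2$ of $1$. The metric on $\Sp^n$ is then
\[
\bar g=a^2ds^2+\sin^2s\,g_{\Sp^{n-1}}.
\]
Functions with mean zero on each sphere $\{s=\text{const}\}$ have Rayleigh quotient at least $n-1$. The eigenvalues on functions of $s$ are at least $a_0^{-2}$ times the round ones $0,n,2(n+1),\dots$. Hence
\begin{equation}\label{eq:gap}
\lambda_2(\bar g)\ge n-1.
\end{equation}

Put $\mu=a_0^{-2}<1$. Let $U(s)$ solve $U'=-\mu a^2U\tan s$, with $U=\cos s$ near $\pi/2$. Then $U$ is strictly monotone and satisfies \eqref{eq:transport}. It equals $Cx_1^\mu$ for $x_1\ge1/3$, with $C>0$. Near its zero set it satisfies $-\Delta U=n\mu U$ exactly, for every $n$.

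\emph{Step 2: flattening the extrema.} Use latitude and longitude, so that $x_3=\sin r$ and $x_1=\cos r\cos t$. We change $\gamma_0$ and $U$ in the square $|r|,|t|<\pi/4$, where $\gamma_0$ is round. The same change is made in its mirror image under $x_1\mapsto-x_1$, with the sign of the function reversed.

Fix the following functions:
\begin{itemize}
\item $L\in C_c^\infty(-\frac12,\frac12)$, with $L(\xi)=\xi$ near $0$;
\item an even $\sigma_1(r)$, supported in $0.1<|r|<0.3$, with $\int_0^{1}\sigma_1\tan r\,dr=1$;
\item an even cutoff $\sigma_2(r)$, equal to $1$ for $|r|\le0.4$ and to $0$ for $|r|\ge0.5$.
\end{itemize}
Let $\kappa>0$ be small, and let $\xi=H(t)$ be a diffeomorphism equal to the identity outside $(-\frac12,\frac12)$. Set
\begin{align*}
\gamma&=\bigl(1+\kappa\sigma_1(r)L(\xi)\bigr)dr^2+b^2dt^2,\qquad b=\bigl(1+\sigma_2(r)(H'(t)-1)\bigr)\cos r,\\
u&=C(\cos r\cos t)^\mu\exp\Bigl(\mu\kappa L(\xi)\int_{|r|}^1\sigma_1(r')\tan r'\,dr'\Bigr).
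\end{align*}
These extend by $\gamma_0$ and $U$. Differentiation in $r$ verifies \eqref{eq:transport}.

For $|r|\le0.4$ we have $b^2dt^2=\cos^2r\,d\xi^2$. So in the coordinates $(r,\xi)$ the metric tends smoothly to the round one as $\kappa\to0$, whatever $H$ is. For $|r|\ge0.4$ the quantities \eqref{eq:curv} are $-b_{rr}/b$, $-(b_r/b)\cot r$ and $1$. They involve no derivative of $H'$.

Thus, if $\kappa$ and $\|H'-1\|_{C^0}$ are small, all the quantities \eqref{eq:curv} remain within $\eps/2$ of $1$, and $\gamma$ is $C^0$-close to $\gamma_0$. Since $\varphi$ is unchanged, the gradient norms and the volume form of $g=\gamma+\varphi^2g_{\Sp^N}$ are close in ratio to those of $\bar g$, uniformly in $N$. By \eqref{eq:gap} we may assume that
\begin{equation}\label{eq:gap2}
\lambda_2(g)\ge\mu'(n-1)\quad\text{for a fixed }\mu'>\mu.
\end{equation}

On the equator $u=Ce^{\mu F(\xi)}$, where $F(\xi)=\log\cos H^{-1}(\xi)+\kappa L(\xi)$. For $H=\mathrm{id}$ this is a strictly concave function $F_0$, with its maximum at $\xi_0=\arctan\kappa\ne0$. Fix $\kappa$. Choose a smooth $\Psi$ with $0\le\Psi'\le1$ such that $\Psi(y)=y$ for $y\le\max F_0-2\delta$, and $\Psi'(y)=0$ exactly for $y\ge\max F_0-\delta$. The function $\Psi\circ F_0$ differs from $F_0$ only near $\xi_0$, and it tends to $F_0$ in $C^1$ as $\delta\to0$. Since $(\log\cos)'(\xi_0)\ne0$, the equation
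\[
\log\cos H^{-1}(\xi)=\Psi(F_0(\xi))-\kappa L(\xi)
\]
defines a diffeomorphism $H$ which is the identity away from $\xi_0$ and is as $C^1$-close to the identity as we wish.

With this choice, the critical set of $u$ along the equator consists of two arcs $C_\pm$, with the stated signs of the derivative. From now on $\gamma$ and $u$ are fixed.

\emph{Step 3: finite dimension.} Near $C_\pm$ the metric is round in the coordinates $(r,\xi)$, and
\[
N^{-1}(\Delta+n\mu)=\cot r\,\partial_r+\mu+N^{-1}\bigl(\partial_r^2-\tan r\,\partial_r+\cos^{-2}r\,\partial_\xi^2+2\mu\bigr).
\]
We seek a formal series $\sum_jc_{j,N}(\xi)r^{2j}$ in the kernel of this operator, with $c_{0,N}=u|_{r=0}$. The coefficient of $r^{2j-2}$ expresses $2j(1+(2j-1)/N)c_{j,N}$ through the earlier coefficients and their derivatives, with factors affine in $1/N$. Hence $c_{j,N}$ converges in $C^\infty$ as $N\to\infty$. By \eqref{eq:transport}, its limit is the corresponding Taylor coefficient $c_j$ of $u$.

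Apply Lemma~\ref{lem:borel} to $c_{j,N}-c_j$, multiplied by a cutoff in $\xi$ equal to $1$ near $C_\pm$. We obtain even functions $v_N\to u$ in $C^\infty(\Sp^2)$ which agree with $u$ on the equator and near the zero set of $u$. Near $C_\pm$, the function $(\Delta+n\mu)v_N$ is flat along the equator.

We have $\varphi^{-1}\langle d\varphi,dv_N\rangle\to-\mu u$ in $C^\infty$. So for large $N$ the critical set of $v_N$ is exactly $C_+\cup C_-$, and $\mp r^{-1}\partial_rv_N\ge c>0$ near $C_\pm$. By \eqref{eq:drift}, the function
\[
\theta_N=-\frac{\Delta v_N}{n\mu v_N},
\]
which equals $1$ near the zero set, tends to $1$ in $C^\infty(\Sp^2)$.

Lemma~\ref{lem:metric} now gives a smooth $O(N+1)$-invariant metric $g'$ on $\Sp^n$ with $-\Delta_{g'}v_N=n\mu v_N$. By \eqref{eq:metric} it is a warped product, with
\[
\gamma'=\theta_N^{\frac1{n-1}}\gamma+\bigl(\theta_N-\theta_N^{\frac1{n-1}}\bigr)\frac{dv_N\otimes dv_N}{|dv_N|^2},\qquad\varphi'=\theta_N^{\frac1{2(n-1)}}\varphi.
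\]
The division estimate in the proof of Lemma~\ref{lem:metric}, applied on the fixed surface $\Sp^2$, shows that $(\gamma',\varphi')\to(\gamma,\varphi)$ in $C^\infty$. Thus $|\sec_{g'}-1|<\eps$ for large $N$.

Finally, $g'=(1+o(1))g$ as quadratic forms, and the ratio of the volume forms is $\theta_N=1+o(1)$. By \eqref{eq:gap2}, $\lambda_2(g')>n\mu$ for large $N$. Hence $n\mu=\lambda_1(g')$ is simple, and $g'$ is axial.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge3$, let $g_n$ be the metric of Proposition~\ref{prop:warped}. Apply Lemma~\ref{lem:axis} to a function $f$ with exactly $m_+$ non-degenerate local maxima on $\Sp^1$ and exactly $m_-$ non-degenerate local minima on $\Sp^{n-2}$. In the finite case take $f$ Morse. Since $u$ is constant on each axis, this gives the claim.

For $n=2$, take $g_2$ and $u$ from Proposition~\ref{prop:segments}. Choose a rectangle $Q_+=J\times[-\eta,\eta]$ containing $I_+$ in its interior, on which the properties listed there hold. Choosing first $\eta$ and then $J$, we can arrange that $u<u(I_+)$ on its left, top and bottom sides.

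Let $f_+$ be any smooth function on $I_+$ with $f_+'>0$ at both endpoints. Extend it with compact support in the interior of $J$. With an even cutoff $\chi\in C_c^\infty(-\eta,\eta)$ equal to $1$ near $0$, put
\begin{equation}\label{eq:final}
v=u+\eps f_+(x)\chi(y)\quad\text{in }Q_+.
\end{equation}
Modify $-u$ in the same way in a rectangle $Q_-$ around $I_-$, using a function $f_-$. By Lemma~\ref{lem:metric}, for small $\eps>0$ the function $v$ is the first eigenfunction of a metric with simple $\lambda_1$. This metric tends to $g_2$ in $C^\infty$ as $\eps\to0$.

In $Q_+$ the function $v$ is even and strictly concave in $y$. So its critical points are the points $(x,0)$ with $u_x(x,0)+\eps f_+'(x)=0$. Just outside $I_+$ both terms are positive, and farther away the first term dominates. Hence
\begin{equation}\label{eq:crit}
\Crit(v)=\{P_+,P_-\}\cup\Crit(f_+|_{I_+})\cup\Crit(f_-|_{I_-}).
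\end{equation}
On $I_+$ the Hessian is $\operatorname{diag}(\eps f_+'',v_{yy})$, and similarly on $I_-$.

For finite $m_\pm$, let $f_\pm'$ have exactly $2(m_\pm-1)$ zeros, all simple. This gives $m_\pm-1$ extrema and $m_\pm-1$ saddles on $I_\pm$. For $m_\pm=\infty$, let $f_\pm'$ be a translate of $e^{-1/x^2}\sin(1/x)$ near an interior point. Lastly, every smooth positively curved metric on $\Sp^2$ is induced on a smooth strictly convex surface in $\R^3$, by the solution of the Weyl problem \cite{Nirenberg,Pogorelov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Clearly (iii) implies (i). By Cheng \cite{Cheng}, zero is a regular value of any first eigenfunction $u$ on $\Sp^2$, and the nodal set is one closed curve. The equation $-\Delta u=\lambda_1u$ then forces $u>0$ at local maxima and $u<0$ at local minima. So (i) implies (ii).

Assume (ii). We use the classification of Morse functions on $\Sp^2$ with distinct critical values: two of them are equivalent if and only if their Reeb trees admit an isomorphism that preserves the order of the critical values \cite{Nicolaescu}.

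The level in (ii) is a single point of the Reeb tree of $F$. Every descending path from a vertex above it reaches this point, because there are no minima above it. So each such vertex has exactly one descending edge. The upper part is therefore a rooted binary tree, with the maxima as leaves and the saddles as nodes. It records how the components of the superlevel sets merge.

Draw this tree in the plane with the highest leaf on the far right. List its vertices from left to right, placing each node between its two subtrees. Their values form an alternating sequence
\[
y_1>y_2<y_3>\dots<y_{2m-1},
\]
in which the last term is the largest. In \eqref{eq:final}, take a Morse function $f_+$ whose successive critical values are $y_1,\dots,y_{2m-2}$.

For small $\eps$, consider the superlevel sets of $v$ at levels within $O(\eps)$ of $u(I_+)$. They miss the left, top and bottom sides of $Q_+$. Their intersections with $Q_+$ retract vertically onto their traces on the axis, and only the rightmost piece leaves $Q_+$. That piece is joined to $P_+$. Indeed, at the midpoint of the right side, $v$ exceeds all critical values other than $v(P_+)$, so the ascending gradient line from there ends at $P_+$. Moreover, every component of a superlevel set contains a local maximum, so there are no further components.

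Thus the upper tree of $v$ is that of $F$, with the same order of values and with $P_+$ as the highest leaf. Choose $f_-$ in the same way for the lower tree. For both functions all upper values exceed all lower ones. Hence $v$ is equivalent to $F$, which proves (iii).

For the last assertion, let $Z$ be the given set and let $z_\pm$ be two of its isolated points. After a small change of the arc, $Z'=Z\setminus\{z_\pm\}$ lies in the interior of a smooth arc that misses $z_\pm$. A diffeomorphism of $\Sp^2$ takes this arc to $I_+$ and $z_\pm$ to $P_\pm$. Choose $f_+'\ge0$ vanishing exactly on the image of $Z'$, and $f_-'>0$. Now use \eqref{eq:crit} and pull the metric back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}]
(a) For large $n$, take $g_n$ from Proposition~\ref{prop:pinched}, with the tolerance there tending to zero slowly enough. In Lemma~\ref{lem:axis}, choose $f$ so that $\pm f$ has exactly $m_\pm$ non-degenerate local maxima on $C_\pm$, and is Morse there if $m_\pm$ is finite. Require also that $\pm f'$ be positive at the left endpoint and negative at the right endpoint. As in \eqref{eq:crit}, the critical points of $u|_Y+\eps f$ are then exactly those of $f$ in $C_\pm$. So $g_n$ has the property stated in Theorem~\ref{thm:main}.

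(b) Otherwise there are counterexamples $(g^{(j)},u_j)$ whose sectional curvatures tend uniformly to $1$. Klingenberg's estimate bounds their injectivity radii from below. By the Cheeger--Gromov compactness theorem \cite[Chapter~11]{Petersen}, after applying diffeomorphisms a subsequence converges in $C^{1,\alpha}$ to the round metric. The coefficients of the Laplacians then converge in $C^{0,\alpha}$, and $\lambda_1(g^{(j)})\to n$. By Schauder estimates, the normalized $u_j$ subconverge in $C^2$ to a nonzero linear function on the round sphere. That function has exactly two critical points, both non-degenerate. This property is open in $C^2$, a contradiction.
\end{proof}

\end{document}
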